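# Covariant variational approach to Yang-Mills theory: Thermodynamic stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation of state of $SU(N)$ Yang-Mills theory in the Gaussian variational approach is studied analytically, for arbitrary temperature-independent gluon and ghost kernels. The pressure of the confined phase is shown to determine the full Polyakov loop potential by Möbius inversion. For $SU(2)$, this implies that no kernel gives both a deconfinement transition at some $T^*$ and a thermodynamically stable confined phase. The same holds for every $N\ge3$ if the pressure below $T^*/2$ behaves like that of a gas of heavy particles. The instability therefore survives the removal of all massless modes. An exact sum rule explains why the $SU(2)$ pressure almost vanishes at $T^*$. When the pressure reaches zero, a parameter-free Legendre transformation gives a stable equation of state which has no spurious $T^4$ term and keeps the Stefan-Boltzmann limit.

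## I. Introduction

The equation of state is one of the sharpest tests of a continuum description of confinement. On the lattice, the Yang-Mills pressure rises from the small values of a glueball gas [1] towards the Stefan-Boltzmann limit. Functional methods work with gluons and ghosts instead. They obtain the transition from the potential of a constant Polyakov loop background, which confines when the ghosts dominate [2].

In the covariant variational approach [3], the pressure is the negative minimum of this potential. Quandt and Reinhardt [4] computed it for $SU(2)$ from the $T=0$ propagators and found good agreement with the lattice above $T^*$. Below $T^*$, however, their pressure is not monotonic, and it tends to $1/8$ of the Stefan-Boltzmann value as $T\to0$. They attributed these defects mainly to massless modes and discussed three remedies: giving those modes a mass, subtracting them, or going beyond the Gaussian ansatz.

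Similar defects occur with fitted lattice propagators [5], gluon quasiparticles [6], massive one-loop calculations [7,8] and, most recently, multi-pole propagators [9]. Two-loop corrections restore a positive entropy but leave the $T^4$ term [7,10], whose removal is still regarded as open [11]. These results were obtained model by model. To our knowledge, it has not been decided whether better propagators could give a physical equation of state.

We answer this question for all temperature-independent kernels at once, and for all $N$. The answer is negative. We also derive an exact constraint on the pressure at $T^*$ and construct a stable equation of state from the Gaussian one. All results are analytical. They concern the Gaussian free action, not the exact Yang-Mills theory.

Section II defines the class of free actions, and section III reconstructs the potential from the pressure. Section IV contains the results and their discussion, and section V concludes. The technical inequalities are proved in the appendices.

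## II. Thermodynamics and the Gaussian free action

Consider a Gaussian trial measure centered at a constant temporal background with Polyakov loop $L\in SU(N)$. With $T=0$ kernels, the free action is half the trace of a function $\phi(k)$ over adjoint colours and Matsubara frequencies shifted by the background. In Ref. [4],
$$\phi=3\ln\omega-3\chi_R/\omega-\ln k^2,$$
where $\omega$ is the inverse gluon propagator and $\chi_R$ the renormalized curvature.

Poisson resummation turns the frequency sum into a sum over windings $\nu$, each weighted by the adjoint character of $L^\nu$. After dropping the vacuum term $\nu=0$,
$$
f(L,T)=\sum_{\nu=1}^\infty\big(|\mathrm{tr}\,L^\nu|^2-1\big)\,b(T/\nu),\qquad b(T)=-\frac{T^4}{\pi^2}\,h(1/T).\tag{1}
$$
Here $b(1/\lambda)=\int\frac{d^4k}{(2\pi)^4}\,\phi(k)\cos\lambda k_0$, so that $h$ is the Hankel transform used in Ref. [4]. For $N=2$, eq. (1) is the free action of that paper. A free boson of mass $m$ contributes $h_m(\lambda)=\frac12(m\lambda)^2K_2(m\lambda)$, and a massless one contributes $1$.

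In what follows, a **kernel** is any real, continuous and bounded function $h$ on $(0,\infty)$. We assume no positivity, spectral representation or infrared behaviour. The class contains the solution of Ref. [4], the trace-log potentials built from vacuum propagators [2,5], and the one-loop massive and multi-pole models [7–9].

The pressure is $p(T)=-\min_Lf(L,T)$. The entropy density is $s=p'$, the energy density is $\epsilon=Ts-p$, and the specific heat is $Tp''$. We call an equation of state **stable** if $p$ is convex, as it is in any system with a Hamiltonian. Since $p=O(T^4)$, stability also implies $p,s,\epsilon\ge0$. If $h(0^+)=2$, then $p$ approaches $p_{\rm SB}=(N^2-1)\pi^2T^4/45$ at high temperature.

## III. The center symmetric background

The center symmetric loop $L_c$ has equally spaced eigenvalues. Hence $|\mathrm{tr}\,L_c^\nu|^2$ equals $N^2$ if $N$ divides $\nu$, and vanishes otherwise. Its pressure is
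$$
p_c(T)\equiv-f(L_c,T)=\sum_{\nu\ge1}\big[\,b(T/\nu)-N^2\,b(T/N\nu)\,\big].\tag{2}
$$
The appearance of the temperature $T/N$ is well known [10].

Let $T^*$ be the supremum of the temperatures up to which $L_c$ is a global minimum of $f$. By continuity, $p=p_c$ on $[0,T^*]$. We say that the kernel **has a transition** if $0<T^*<\infty$ and $b$ does not vanish identically below $T^*$. The last condition only excludes a completely flat potential. The order of the transition is arbitrary.

Eq. (2) can be solved for $b$. Möbius inversion (see Ref. [12] for its use in physics) removes the sum over $\nu$, and a geometric series removes the second term:
$$
b(T)=\sum_{j\ge0}N^{2j}\sum_{d\ge1}\mu(d)\,p_c\!\left(\frac{T}{N^jd}\right),\tag{3}
$$
with $\mu$ the Möbius function. Since $|b|$ and $|p_c|$ are bounded by a constant times $T^4$, all series converge absolutely. This remains true when $T$ is replaced by $T/\nu$ and the result is summed with weight $\nu^2$, which justifies the rearrangements below.

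By eqs. (1) and (3), the confined pressure on $[0,T]$ fixes $f(L,T)$ for every $L$. The pressure and the order parameter thus cannot be tuned independently.

## IV. Results

### A. Stability for $SU(2)$

Write $L=\mathrm{diag}(e^{i\theta/2},e^{-i\theta/2})$. By center symmetry we may take $\theta\in[0,\pi]$, with $L_c$ at $\theta=\pi$. From eq. (1),
$$
\frac{\partial f}{\partial\theta}=-2\sin\theta\,K(\theta,T),\qquad
K(\theta,T)=\sum_{\nu\ge1}\nu\,b(T/\nu)\,\frac{\sin\nu\theta}{\sin\theta}.\tag{4}
$$
The terms are $O(T^4/\nu^2)$, so $K$ is continuous on $[0,\pi]\times(0,\infty)$.

**Theorem 1.** *Let $N=2$. If $p_c$ is convex on $[0,T]$, then for all $L$*
$$
f(L,T)-f(L_c,T)\ \ge\ 0.016\;p_c(T)\,|\mathrm{tr}\,L|^2.\tag{5}
$$
*Moreover, for every kernel with a transition, the pressure is not convex on $[0,T^*]$.*

*Proof.* Let $y_+=\max(y,0)$. A convex $p_c=O(T^4)$ can be written on $[0,T]$ as
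$$p_c(T')=\int(T'-\tau)_+\,d\sigma(\tau)$$
with a non-negative measure $\sigma$ on $(0,T)$. Inserting this in eqs. (3) and (4) gives
$$K(\theta,T)=\int\tau\,R(T/\tau)\,d\sigma(\tau),$$
where
$$
R(x)=\sum_{j\ge0}\sum_{d\ge1}4^j\mu(d)\,Q\!\left(\frac{x}{2^jd}\right),\qquad
Q(y)=\sum_{\nu\ge1}(y-\nu)_+\frac{\sin\nu\theta}{\sin\theta}.\tag{6}
$$
Appendix A shows that $R(x)\ge0.016\,(x-1)_+$ for all $x$ and $\theta$. Therefore
$$K(\theta,T)\ge0.016\,p_c(T).\tag{7}$$
Integrating eq. (4) from $\theta$ to $\pi$ and using $|\mathrm{tr}\,L|^2=2+2\cos\theta$ gives eq. (5).

Now suppose that the kernel has a transition and that $p$ is convex on $[0,T^*]$. Then $p$ is non-negative and non-decreasing. By eq. (3) it does not vanish identically, so $p(T^*)>0$. By eq. (7) and continuity, $K>0$ on all of $[0,\pi]$ for $T$ slightly above $T^*$. Then $L_c$ is still the minimum there, which contradicts the definition of $T^*$. ∎

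### B. Stability for $SU(N)$

For $N\ge3$ we assume that the low-temperature artifacts have been removed, in the following sense:
$$
p>0\ \text{ and }\ p/T^6\ \text{ is non-decreasing on }(0,T^*/2].\tag{8}
$$
The second condition means $\epsilon\ge5p$. An ideal gas of particles with masses at least $M$ has $\epsilon/p\ge M/T+3/2$. It therefore satisfies (8) if $M\ge1.75\,T^*$. The glueball gas which describes the lattice data [1] has $M\approx5T^*$.

**Theorem 2.** *Let $N\ge3$. For every kernel with a transition whose pressure satisfies (8),*
$$
p(T^*)\ \le\ \Big(1.11+\frac{173}{N^4}\Big)\,p(T^*/2)\ <\ 3.25\,p(T^*/2).\tag{9}
$$
*Stability would require $p(T^*)\ge7\,p(T^*/2)$. Hence $p$ is not convex on $[0,T^*]$.*

*Proof.* Let $t_\nu=\mathrm{tr}\,L^\nu$ and $b_\nu=b(T/\nu)$. Then
$$
f(L,T)-f(L_c,T)=\sum_{N\nmid\nu}b_\nu|t_\nu|^2-\sum_{k\ge1}b_{kN}\big(N^2-|t_{kN}|^2\big).
$$
Appendix B shows that, for every unitary $L$,
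$$
N^2-|t_{kN}|^2\le2k^2\sum_{\nu=1}^{N-1}W(\nu/N)\,|t_\nu|^2,\tag{10}
$$
with a function $W$ obeying $W(\xi)\le\zeta(2)\,\xi^{-2}$ and $W(\xi)\le0.39\,\xi^{-6}$. If $b_\nu\ge0$ for all $\nu\ge N$, it follows that
$$
f(L,T)-f(L_c,T)\ge\sum_{\nu=1}^{N-1}\big[\,b_\nu-2W(\nu/N)\,B\,\big]\,|t_\nu|^2,\qquad B=\sum_{k\ge1}k^2b_{kN}.\tag{11}
$$

For $T'\le T^*/2$, condition (8) gives $p(T'/m)\le m^{-6}p(T')$. With $\zeta(6)<1.01735$, eq. (3) then yields
$$
0.982\,p(T')\ \le\ b(T')\ \le\ \frac{\zeta(6)}{1-N^{-4}}\,p(T')\ \le\ 1.031\,p(T').\tag{12}
$$
In particular, eq. (11) holds for all $T\le\frac32T^*$. If all its brackets were positive at $T^*$, they would stay positive slightly above, and $L_c$ would remain a minimum. So at least one bracket is non-positive at $T^*$.

Set $T=T^*$ and $p_\nu=p(T^*/\nu)$. From eq. (12), $B\le1.031\,\zeta(4)\,p_N\le1.12\,p_N$. For $2\le\nu<N$,
$$
b_\nu-2W(\nu/N)B\ \ge\ (0.982-0.78\cdot1.12)\,(N/\nu)^6\,p_N\ >\ 0.
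$$
The non-positive bracket is therefore the first one, and $b_1\le2.24\,\zeta(2)\,N^2p_N$. On the other hand, eq. (3) gives
$$
b_1=p_1+\sum_{d\ge2}\mu(d)\,p_d+N^2b_N\ \ge\ p_1-64\,\big(\zeta(6)-1\big)\,p_2+0.982\,N^2p_N.
$$
Together these give $p_1\le1.11\,p_2+2.703\,N^2p_N$. With $p_N\le64N^{-6}p_2$, eq. (9) follows.

Finally, (8) gives $p$ a left slope of at least $6p_2/(T^*/2)$ at $T^*/2$. A convex function lies above its tangents, so convexity would imply $p_1\ge7p_2$. ∎

Neither theorem can be extended in the most obvious way (appendix C). For $SU(2)$, convexity cannot be weakened to non-negative entropy. For sufficiently large $N$, convexity alone does not exclude a transition, so some condition like (8) is needed.

### C. Critical pressure and a stable equation of state

The $SU(2)$ transition found in Ref. [4] is continuous. In this case the minima just above $T^*$ approach $\theta=\pi$, and eq. (4) gives $K(\pi,T^*)=0$. Inserting eq. (3), we obtain the sum rule
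$$
\sum_{m\ge1}k_m\,p(T^*/m)=0,\qquad
\sum_{m\ge1}\frac{k_m}{m^z}=\frac{(1-2^{3-z})\,\zeta(z-2)}{(1-2^{2-z})\,\zeta(z)}.\tag{13}
$$
The coefficients do not depend on the kernel. Explicitly,
$$
p(T^*)=p\Big(\frac{T^*}2\Big)-8\,p\Big(\frac{T^*}3\Big)+16\,p\Big(\frac{T^*}4\Big)-24\,p\Big(\frac{T^*}5\Big)+8\,p\Big(\frac{T^*}6\Big)-\cdots
$$

The $k_m$ are multiplicative. They are positive for odd $m$, and $k_{2^a}=-(3a-2)\,4^{a-1}$ for $a\ge1$. At $z=4$, the odd Euler factors give $12/\pi^2$ and the factor at 2 gives $1-\frac16$. Thus
$$\sum_m k_m/m^4=10/\pi^2,\qquad\sum_m|k_m|/m^4=14/\pi^2.$$

Suppose that for $T\le T^*/2$ the pressure differs from the ghost-dominated value $p_{\rm SB}/8$ by a relative amount of at most $\delta$. Then eq. (13) implies
$$
\left|\frac{p(T^*)}{p_{\rm SB}(T^*)}+\frac18\Big(\frac{10}{\pi^2}-1\Big)\right|\le\frac18\Big(\frac{14}{\pi^2}-1\Big)\,\delta .\tag{14}
$$
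The central value is $p/p_{\rm SB}\approx-0.00165$, and the right hand side is below $0.053\,\delta$. The near-vanishing of the critical pressure seen in Refs. [4,7] is thus insensitive to the details of the propagators. It reflects the closeness of $\pi^2$ to $10$. For $\delta<0.031$ the critical pressure is strictly negative.

This small value allows the artifacts to be removed. For any $N$, we pass to the energy density at fixed entropy and transform back:
$$
\hat\epsilon(s)=\sup_{T\ge0}\,[\,Ts-p(T)\,],\qquad
\hat p(T)=\sup_{s\ge0}\,[\,Ts-\hat\epsilon(s)\,]-p_{\min}.\tag{15}
$$
Here $p_{\min}=\min_Tp\le0$, and its subtraction renormalizes the vacuum energy. This is the standard convex envelope, restricted to non-negative entropy. It leaves the exact pressure unchanged.

**Proposition 3.** *Let $h(0^+)=2$, and let $T_m$ be the largest temperature at which $p=p_{\min}$.*

1. *$\hat p$ is convex and non-decreasing, with $\hat p(0)=0$.*
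2. *$\hat p/p_{\rm SB}\to1$ as $T\to\infty$.*
3. *$\hat p=0$ on $[0,T_m]$, and $T_m>0$ whenever $p(T)\le0$ for some $T>0$.*
4. *If $p$ is convex on $[T_m,\infty)$, then $\hat p=p-p_{\min}$ there.*

*Proof.* The function $Ts-\hat\epsilon(s)$ is the highest line of slope $s$ below $p$. So $\hat p+p_{\min}$ is the largest convex non-decreasing minorant of $p$. It is at least $p_{\min}$ everywhere and at most $p_{\min}$ at $T_m$. Since also $p(0)=0$, this proves 1 and 3.

For each $\eta\in(0,1)$ there is a constant $C$ such that $(1-\eta)\,p_{\rm SB}-C$ is a convex non-decreasing minorant of $p$. Together with $\hat p\le p-p_{\min}$, this proves 2.

Under the hypothesis of 4, the function equal to $p_{\min}$ below $T_m$ and to $p$ above is such a minorant, and no larger one exists. ∎

The pressure of Ref. [4] has its minimum at or just above $T^*$, where it vanishes or is slightly negative within the accuracy reported there. Negative values are also found in Refs. [7,9]. When the minimum is placed in this way, $\hat p$ vanishes in the whole confined phase. The $T^4$ term, the spurious maximum and the negative energy density all disappear. Should $p$ narrowly miss zero, convexity still gives
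$$0\le\hat p(T)\le[\,p(T^*)-p_{\min}\,]\,T/T^*\qquad(T\le T^*).$$

### D. Discussion

The first two remedies considered in Ref. [4] replace one kernel by another. A mass for the ghost and longitudinal modes changes $h$ at large $\lambda$, and the subtraction replaces $h$ by $h-h(\infty)$. By Theorem 1, each of them either loses the transition or leaves the $SU(2)$ theory unstable. By Theorem 2, they cannot produce a physical confined phase for $N\ge3$ either.

An example is the $SU(2)$ kernel $h=3h_m-h_M$ with $0<M<m$. At low temperature the term $\nu=1$ dominates eq. (4) and is positive, so the model confines. It has an exponentially small pressure, no massless mode and the correct Stefan-Boltzmann limit. It is nevertheless unstable. Massless modes cause the $T^4$ term, but the instability comes from the form of eq. (1), in which one function controls both the pressure and the Polyakov loop.

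A cure within the variational principle must therefore leave this form. It could do so through temperature-dependent kernels, terms non-linear in the adjoint characters as at two loops [7], colour singlet fields [6], or a fluctuating Polyakov loop [13]. Our theorems do not restrict these options.

Eq. (15) also leaves the form (1), but it is a thermodynamic prescription. We have not derived it from an improved trial measure, and it does not generate the small glueball pressure.

## V. Conclusions

In the Gaussian approach with vacuum kernels, the confined pressure determines the Polyakov loop potential. For $SU(2)$, no choice of propagators reconciles a deconfinement transition with thermodynamic stability. For every $N\ge3$, no choice does so while giving a gas of heavy particles at low temperature. The negative entropies seen in individual calculations are thus instances of a general obstruction.

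The same inversion gives an exact sum rule for the critical pressure. When that pressure is not positive, the Legendre transform (15) yields a stable equation of state without the $T^4$ term and with the Stefan-Boltzmann limit. It remains open whether convexity alone suffices for $SU(3)$, and which trial measure reproduces the glueball gas.

## Appendix A: The $SU(2)$ inequality

We prove $R(x)\ge0.016\,(x-1)_+$. By continuity we may take $0<\theta<\pi$.

The function $Q$ is linear between integers, with $Q=0$ on $[0,1]$ and $Q(2)=1$. At the integers, Lukács' identity [14] gives
$$
Q(n)=\frac{n\,g_n}{4\sin^2(\theta/2)},\qquad g_n=1-\frac{\sin n\theta}{n\sin\theta}\in[0,2].\tag{A1}
$$
It is checked by taking second differences in $n$. In particular, $Q\ge0$.

Define $\Psi(x)=\sum_{j\ge0}4^jQ(x/2^j)$. Then $\Psi\ge0$ and $\Psi(x/2)\le\Psi(x)/4$. Separating odd and even $d$ in eq. (6),
$$
R(x)=\sum_{d\ \rm odd}\mu(d)\Big[\Psi\Big(\frac xd\Big)-\Psi\Big(\frac x{2d}\Big)\Big]\ \ge\ \frac34\,\Psi(x)-\sum_{d\ge3\ \rm odd}\Psi\Big(\frac xd\Big).\tag{A2}
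$$

**Lower bound on $\Psi$.** For $x\ge1$ write $x=2^Jy$ with $1\le y<2$. Then
$$
\frac{\Psi(x)}{x^2}=\sum_{i=0}^J\frac{Q(2^iy)}{(2^iy)^2}.\tag{A3}
$$
Let $x\ge2$. If $y\ge3/2$, the first term is $(y-1)/y^2\ge2/9$. If $y\le3/2$, then $Q(2y)\ge3-2y$, and the first two terms add up to at least $(2y-1)/4y^2\ge2/9$. Hence
$$
\Psi(x)\ge\tfrac29\,x^2\qquad(x\ge2).\tag{A4}
$$
Since $x^2\ge4(x-1)$ and $\Psi=x-1$ on $[1,2]$, we have $\Psi(x)\ge\frac89(x-1)_+$ for all $x$. It remains to show that the last sum in (A2) is at most $0.732\,\Psi(x)$. Then $R\ge0.018\,\Psi\ge0.016\,(x-1)_+$.

**Case $\theta\ge2\pi/3$.** Here (A1) gives $Q(y)\le2y/3$. By (A3), for every $x\ge1$,
$$
\frac{\Psi(x)}{x^2}\le\frac{y-1}{y^2}+\frac2{3y}\le\frac{25}{36}.
$$
The sum in (A2) vanishes for $x\le3$. For $x>3$, eq. (A4) bounds it by
$$\frac{25}{8}\Big(\frac{\pi^2}8-1\Big)\Psi(x)<0.731\,\Psi(x).$$

**Case $\theta\le2\pi/3$.** We first show that $g_m\le2.11\,g_n$ for $m\le n$. If $n\theta\le\pi$, then $g_m\le g_n$, because $\sin u/u$ decreases on $[0,\pi]$. For $n\theta>\pi$ we use two bounds.

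- Every $g_m$ is at most $3/2$. For $m\theta\le\pi$ we have $g_m\le1$, and $g_2=1-\cos\theta\le3/2$. For $m\ge3$ and $\theta>\pi/m$, concavity of the sine gives $m\sin\theta\ge\min\{m\sin(\pi/m),\,m\sqrt3/2\}>2$.
- We have $g_n\ge1-1/(2\sqrt3)$. For $\pi<n\theta\le2\pi$, in fact $g_n\ge1$. Otherwise $n\ge4$, and $n\sin\theta\ge\min\{n\sin(2\pi/n),\,n\sqrt3/2\}\ge2\sqrt3$.

The ratio of the two bounds is below $2.11$, as claimed. Since $Q(y)/y$ is monotonic between consecutive integers, it follows that $Q(z)/z\le2.11\,Q(y)/y$ for all real $0<z\le y$.

For odd $d$ with $2^k<d<2^{k+1}$, applying this to each term of $\Psi$ gives
$$
\Psi(x/d)\le2.11\,\frac{2^k}d\,\Psi(x/2^k)\le\frac{2.11}{2^kd}\,\Psi(x).
$$
From $1/d\le\frac12\int_{d-1}^{d+1}du/u$, the sum of $1/d$ over each such block is at most $\frac12\ln2$. Summing over $k\ge1$ bounds the sum in (A2) by $1.055\ln2\;\Psi(x)<0.732\,\Psi(x)$. ∎

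## Appendix B: Power sums of the Polyakov loop

We prove eq. (10) with
$$W(\xi)=\frac{4\zeta(2)\,(1-\xi)}{\xi^2(2-\xi)^2}.$$
The first step is the identity behind Watson's statistic [15]. The second is a trigonometric majorant of the type studied by Vaaler and Carneiro [16]. Its use for point configurations follows the linear programming method of Ref. [17].

Let $e^{2\pi ix_j}$ be the eigenvalues of $L$, with $0\le x_1\le\dots\le x_N<1$, and write $x_j=j/N+u_j$. On $[0,1]$ we have $\sum_\nu\cos(2\pi\nu x)/\nu^2=\pi^2(x^2-x+\frac16)$. We sum this over $x=|x_i-x_j|$ and expand in the $u_j$. The coefficient of each $u_j$ is proportional to $\sum_{r=1}^{N-1}(2r/N-1)=0$, and the constant term is the value at $L_c$. Therefore
$$
S\equiv\sum_{\nu\ge1}\frac{|t_\nu|^2}{\nu^2}-\zeta(2)=\pi^2\sum_{i,j}(u_i-u_j)^2.
$$
With $1-\cos v\le v^2/2$, this gives
$$
N^2-|t_{kN}|^2=\sum_{i,j}\big[1-\cos2\pi kN(u_i-u_j)\big]\le2k^2N^2S.\tag{B1}
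$$

To bound $S$, let $P_a(\vartheta)=\sum_{\nu\in\mathbb Z}e^{-|\nu|a}e^{i\nu\vartheta}>0$ be the Poisson kernel, with $a>0$. Comparing Fourier coefficients shows that
$$
\sum_{\nu\ge1}e^{-\nu a}\cos\nu\vartheta+\frac{(1-\cos N\vartheta)\,P_a(\vartheta)}{2(\cosh Na-1)}
=C_a+\sum_{\nu=1}^{N-1}\frac{\sinh(N-\nu)a}{\cosh Na-1}\,\cos\nu\vartheta
$$
for some constant $C_a$. We sum over $\vartheta=2\pi(x_i-x_j)$ and subtract the same identity at $L_c$. The second term on the left is non-negative and vanishes at $L_c$. So
$$
\sum_{\nu\ge1}e^{-\nu a}|t_\nu|^2-N^2\sum_{k\ge1}e^{-kNa}\le\sum_{\nu=1}^{N-1}\frac{\sinh(N-\nu)a}{\cosh Na-1}\,|t_\nu|^2.
$$
Multiplying by $a$ and integrating over $a>0$ gives $N^2S\le\sum_{\nu<N}w(\nu/N)\,|t_\nu|^2$. With $\eta=1-\xi$, the weight is
$$
w(\xi)=\int_0^\infty\frac{v\sinh\eta v}{\cosh v-1}\,dv=\sum_{r\ge1}\frac{4r^2\eta}{(r^2-\eta^2)^2}\le\frac{4\zeta(2)\,\eta}{(1-\eta^2)^2}=W(\xi).
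$$
Together with (B1), this proves eq. (10).

The bound $\xi^2W\le\zeta(2)$ follows from $4(1-\xi)\le(2-\xi)^2$. The function $\xi^6W$ has its maximum on $(0,1)$ at $\xi=2-2/\sqrt3$, where it is below $0.39$. ∎

## Appendix C: Limits of the theorems

In both examples we prescribe $p_c$ and define $b$ by eq. (3). The resulting $h$ is continuous and bounded.

**Non-negative entropy does not suffice for $SU(2)$.** Let $p_c$ vanish for $T\le\tau$, rise continuously and strictly on $[\tau,1.1\tau]$, and equal a constant $p_0$ afterwards. For $\tau<T\le2\tau$ we have $K=p_c>0$. At $T=4.5\tau$,
$$K(\pi,T)=(1-1+8-16)\,p_0<0.$$
So there is a transition with $2\tau\le T^*\le4.5\tau$, although the entropy is non-negative below $T^*$.

**Convexity does not suffice at large $N$.** Let $p_c=(T-\tau)_+$. For $T<N\tau$, eq. (3) gives $b(T)=\tau\,m(T/\tau)$, where
$$
m(x)=\sum_{d\le x}\mu(d)\Big(\frac xd-1\Big),\qquad\int_1^\infty m(x)\,x^{-z-1}\,dx=\frac1{z(z-1)\,\zeta(z)}\quad(\mathrm{Re}\,z>1).
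$$
Landau's theorem [18] states that the Mellin transform of a non-negative function is singular at the real point of its abscissa of convergence. The right hand side is regular for real $z>0$, but has poles on the line $\mathrm{Re}\,z=1/2$. Hence $m$ takes negative values.

Let $x_0=\inf\{x:m(x)<0\}$ and take $N>x_0+2$. For $T\le x_0\tau$, all $b_\nu$ are non-negative and those with $\nu\ge N-1$ vanish. So $L_c$ is a minimum.

Arbitrarily close above $x_0\tau$ there are temperatures with $b_1<0$, at which $b_\nu$ still vanishes for $\nu\ge N-1$. Shift the $j$-th eigenphase of $L_c$ by $\eta\cos(2\pi j/N)$. Then $|t_1|=N|\eta|/2+O(\eta^2)$, while $t_\nu=O(\eta^2)$ for $2\le\nu\le N-2$. For small $\eta$ this lowers $f$. Thus $T^*=x_0\tau$, although the confined pressure is convex.
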